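\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Bext}{Bext}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title[$B_1$-groups without CH]{It is consistent with ZFC that CH fails and all $B_1$-groups are $B_2$}
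\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torsion-free abelian group $G$ is a $B_1$-group if $\Bext^1(G,T)=0$ for all torsion groups $T$. It is a $B_2$-group if it can be built along a continuous chain of pure subgroups by adding one finite rank Butler group at a time. Every $B_2$-group is $B_1$. The converse holds in $L$ by a theorem of Fuchs and Magidor, and Shelah and Str\"ungmann showed that it fails once enough Cohen reals are added. We prove that the converse does not imply the continuum hypothesis: in a c.c.c.\ extension of $L$ with $2^{\aleph_0}=\aleph_2$, every $B_1$-group, of whatever cardinality, is a $B_2$-group. We also prove in ZFC that the two classes differ whenever $2^{\fp}<2^{\fc}$. Hence their equality does imply CH when $2^{\aleph_0}<2^{\aleph_1}<2^{\aleph_2}$.
\end{abstract}

\maketitle

\section{Introduction}

The main questions about Butler groups of infinite rank have turned out to depend on set theory, and above all on the continuum hypothesis. This paper decides whether CH is needed for the two standard definitions of these groups to agree.

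Throughout, group means abelian group. A {\it Butler group} of finite rank is a pure subgroup of a finite direct sum of subgroups of $\Q$ (see \cite{B}). Bican and Salce \cite{BS} extended this notion to arbitrary rank in a homological way ($B_1$-groups) and in a structural way ($B_2$-groups). They showed that $B_2$ implies $B_1$, and that the two notions agree for countable groups. Whether they always agree is the first of the three major questions of the theory listed by Magidor and Shelah \cite{MS}. The second asks whether $\Bext^2(G,T)=0$ for all torsion-free $G$ and all torsion $T$. A positive answer to the second implies CH, by Dugas and Thom\'e \cite{DT}.

The results on the first question point in the same direction. Dugas, Hill and Rangaswamy \cite{DHR} proved that $B_1$-groups of cardinality $\aleph_1$ are $B_2$, and reached $\aleph_\omega$ under CH. Fuchs and Magidor \cite{FM} covered all cardinalities under $V=L$. Shelah and Str\"ungmann \cite{SS} obtained a $B_1$-group that is not $B_2$ by adding at least $\aleph_4$ Cohen reals to a model of GCH. One might therefore expect every failure of CH to produce such a group. Our main result is that it does not.

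\medskip
{\it There is a c.c.c.\ extension of $L$ in which $2^{\aleph_0}=\aleph_2$ and every $B_1$-group is a $B_2$-group.}
\medskip

There is no restriction on the cardinality of the groups, and no large cardinals are used. Our second result explains why a special forcing is needed. Here $\fc=2^{\aleph_0}$ and $\fp$ is the pseudo-intersection number.

\medskip
{\it If $2^{\fp}<2^{\fc}$, then some $B_1$-group of cardinality $\fc$ is not a $B_2$-group.}
\medskip

This is a theorem of ZFC. Its hypothesis holds in the model of \cite{SS}, and already after adding $\aleph_2$ Cohen or random reals to a model of GCH. So the equality of the two classes is independent of ZFC${}+2^{\aleph_0}=\aleph_2$. We do not know whether it is consistent with $2^{\aleph_0}>\aleph_2$.

The difficulty in the main result is that a forcing of size $\aleph_2$ has to deal with a proper class of groups. It is not enough to add non-split balanced extensions of small groups, because without CH these need not extend to larger groups. We add instead one generic bilinear map. It turns families of $\Q$-linear functionals into balanced extensions, and functionals can be extended by linear algebra.

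Building a map into a reduced product one value at a time, along a c.c.c.\ iteration, is an idea of Laver \cite{L} and of Baumgartner, Frankiewicz and Zbierski \cite{BFZ}. Our induction by diamond and singular compactness follows the pattern of Shelah's solution of the Whitehead problem in $L$ (see \cite{EM}). The last step is a criterion of Fuchs \cite{F}. The groups in Section 6 are those of \cite{SS}, with the Cohen reals replaced by a maximal ideal.

Maps are written on the left, and $\langle\,\cdot\,\rangle_*$ denotes the pure subgroup generated by a set. We refer to \cite{Fu} for groups, to \cite{K} for forcing and to \cite{Bl} for $\fp$.

\section{Infinite rank Butler groups}

An extension $0\to T\to E\to G\to 0$ with $T$ torsion and $G$ torsion-free is {\it balanced} if it splits over every pure rank one subgroup of $G$. The classes of these extensions form $\Bext^1(G,T)$.

\begin{definition}
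Let $G$ be torsion-free.
\begin{enumerate}
\item $G$ is a {\it $B_1$-group} if $\Bext^1(G,T)=0$ for every torsion group $T$.
\item $G$ is a {\it $B_2$-group} if it is the union of a continuous well-ordered chain of pure subgroups $G_\alpha$, with $G_0=0$, such that each $G_{\alpha+1}$ is the sum of $G_\alpha$ and a finite rank Butler group.
\item (\cite{BF}) A pure subgroup $A$ is {\it $\aleph_0$-prebalanced} in $G$ if, for each $g\in G\setminus A$, the types of the elements of $\langle A,g\rangle_*\setminus A$ generate a countably generated ideal in the lattice of types. An {\it $\aleph_0$-prebalanced chain} is a continuous well-ordered chain of such subgroups from $0$ to $G$ with factors of rank one.
\end{enumerate}
\end{definition}

The following criterion is a theorem of ZFC.

\begin{theorem}[\cite{F}]\label{fuchs}
A $B_1$-group that has an $\aleph_0$-prebalanced chain is a $B_2$-group.
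\end{theorem}

We now translate the problem into module theory. Let $\Pi$ be the set of prime powers $q>1$, and let $\bar q$ be the prime dividing $q$. A subset of $\Pi$ is {\it thin} if it involves only finitely many primes. The words {\it almost all} and {\it almost contained} refer to thin sets. For a set $X$ put
\[ V_X=\Bigl(\prod_{q\in\Pi}(\Z/q)^{(X)}\Bigr)\Big/\{\text{functions with thin support}\}. \]
We write $V=V_\omega$, and $S=V_X$ when $X$ is a single point. We use the same letter for a function and its class.

Let $R$ be the ring of functions $\Pi\to\Q$ with finite range, modulo those with thin support. It acts on each $V_X$, since a fixed denominator is invertible modulo almost all $q$. It is spanned over $\Q$ by the idempotents $1_D$ $(D\subseteq\Pi)$, and each of its ideals is generated by idempotents.

Let $F_q$ be the subgroup of order $\bar q$ in $\Z/q$. A partial function $f$ on $\Pi$ with $f(q)\in F_q$ is {\it sparse} if it is non-zero at only finitely many points of each thin set. The classes of total sparse functions form an $R$-submodule $N$ of $S$. Note that a sparse function which vanishes at almost all $q$ vanishes at all but finitely many $q$.

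A function $h:\lambda\to\prod_q\Z/q$ induces an $R$-homomorphism $V_\lambda\to S$ by
\[ h(y)(q)=\sum_{\alpha<\lambda}y(q)_\alpha\, h(\alpha)(q). \]
We call these homomorphisms {\it internal}.

An $R$-module is {\it filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, with countably presented factors. It is {\it tame} if every element has a countably generated annihilator.

\begin{fact}\label{tame}
The quotient of a tame module by a countably generated submodule is tame. In particular, countably presented modules are tame. A tame module with at most $\aleph_1$ generators is filtered.
\end{fact}

\begin{proof}
Let $C$ be generated by a countable $\Q$-subspace $C_0$. The annihilator of $y+C$ is the sum of the annihilators of the elements $y-c$ $(c\in C_0)$. This proves the first claim, and the second follows because free modules are tame. For the third, adjoin the generators one by one in order type at most $\omega_1$.
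\end{proof}

We need Hill's lemma and Shelah's singular compactness theorem in the following forms.

\begin{theorem}[{\cite[Theorems 7.10 and 7.29]{GT}}]\label{hill}
Let $H$ be an $R$-module.
\begin{enumerate}
\item If $H$ is filtered, it has a family $\mathcal H$ of submodules, containing $0$ and closed under arbitrary sums, with this property: for $C\in\mathcal H$ and countable $X\subseteq H$ there is $C'\in\mathcal H$ containing $C\cup X$ with $C'/C$ countably presented.
\item Suppose that the least number $\mu$ of generators of $H$ is singular, and let $\aleph_0\le\nu<\mu$. Suppose that for each regular $\chi$ with $\nu<\chi<\mu$ there is a family of filtered submodules with fewer than $\chi$ generators which contains $0$, is closed under unions of well-ordered chains of length less than $\chi$, and covers each subset of $H$ of size less than $\chi$ by a single member. Then $H$ is filtered.
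\end{enumerate}
\end{theorem}

Let $G$ be torsion-free and let $\lambda\ge|G|$ be infinite. Each $G/qG$ is a free $\Z/q$-module, so we may identify it with a summand of $(\Z/q)^{(\lambda)}$. This gives a homomorphism $\varepsilon:G\to V_\lambda$. Put $H_G=R\,\varepsilon(G)$ and $T_0=\bigoplus_{q\in\Pi}\Z/q$.

\begin{lemma}\label{translate}
\begin{enumerate}
\item If $\Bext^1(G,T_0)=0$, then every $R$-homomorphism $e:H_G\to N$ is the restriction of an internal map.
\item If $H_G$ is filtered, then $G$ has an $\aleph_0$-prebalanced chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D(g)=\{q:g\in qG\}$.

(1) Let $T_p=\bigoplus_k\Z/p^k$ and $P=\prod_pT_p$. Then $N$ is a subgroup of the torsion-free group $P/T_0$. Pull back $0\to T_0\to P\to P/T_0\to0$ along $e\varepsilon$. We check that the result is balanced.

Let $0\ne g\in G$. Since $1_{D(g)}\varepsilon(g)=0$, the class $e\varepsilon(g)$ has a sparse representative $x$ vanishing on $D(g)$. As $x(q)\in F_q$, the $T_p$-component of $x$ lies in $p^nT_p$ if $g$ has finite $p$-height $n$. It is zero if that height is infinite. So $g\mapsto x$ extends to a homomorphism $\langle g\rangle_*\to P$. This map lifts $e\varepsilon$ on $\langle g\rangle_*$, because $P/T_0$ is torsion-free.

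By hypothesis, then, $e\varepsilon$ lifts to a homomorphism $G\to P$. Its $q$-th component factors through $G/qG$ and extends to $(\Z/q)^{(\lambda)}$. The resulting internal map agrees with $e$ on $\varepsilon(G)$, hence on $H_G$.

(2) Take $\mathcal H$ from Theorem \ref{hill}(1). By Fact \ref{tame}, $H_G/C$ is tame for every $C\in\mathcal H$. A back-and-forth argument gives a continuous chain of pure subgroups $A$ from $0$ to $G$, with countable factors, such that $R\varepsilon(A)\in\mathcal H$. Refine it to a continuous chain of pure subgroups with rank one factors. By Fact \ref{tame}, $H_G/R\varepsilon(A)$ is tame for each member $A$ of the refined chain.

Let $g\notin A$. The annihilator of $\varepsilon(g)+R\varepsilon(A)$ is generated by the $1_{D(x)}$ with $x\in\langle A,g\rangle_*\setminus A$. Choose countably many such elements $x_n$ that suffice to generate it. For each prime $p$ include an $x_n$ of infinite $p$-height, if there is one. Every $D(x)$ is almost contained in a finite union of sets $D(x_n)$, and the added elements take care of infinite heights at the finitely many exceptional primes. So the type of $x$ lies below a finite join of types of the $x_n$.
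\end{proof}

\section{The forcing}

Let $M$ be a model of ZFC${}+V=L$ and let $\kappa=\omega_2$. We define a finite support iteration $\langle\PP_\gamma,\tilde Q_\gamma:\gamma<\kappa\rangle$, where a tilde marks a name. The model at stage $\gamma$ is $M_\gamma$, and the final model is $M^*$. We write $V^\gamma$, $V_X^\gamma$, $S^\gamma$ and $R_\gamma$ for the sets of classes that have a representative in $M_\gamma$. When such a class is evaluated at $q$, a representative in $M_\gamma$ is understood.

Let $\Lambda_0$ be the countable ring of recursive endomorphisms of $\Z^{(\omega)}$, and let $\Lambda=\Lambda_0^{\Pi}$, computed in $M$. Through its $q$-th coordinate $\Lambda$ acts on $U_q=(\Z/q)^{(\omega)}$. So each $V^\gamma$ is a left $\Lambda$-module, and this action commutes with that of $R_\gamma$. All tensor products are over $\Lambda$.

\begin{definition}
Work in $M_\gamma$. Let $A^\gamma$ be the right $\Lambda$-module of all families $a=(a_{\delta\beta})_{\delta\le\beta<\gamma}$ of $\Q$-linear maps $a_{\delta\beta}:V^\beta\to\Q$. For $\zeta\le\gamma$, a pair $(a,u)\in A^\gamma\times V^\zeta$ is {\it $\zeta$-null} if
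\[ a_{\delta\beta}=0\ \text{ for }\delta\le\zeta,\qquad a_{\delta\beta}(R_\beta u)=0\ \text{ for }\delta>\zeta. \]
It is {\it null} if it is $\zeta$-null for some $\zeta$. Let $K_\gamma$ be the $R_\gamma$-submodule of $A^\gamma\otimes V^\gamma$ generated by the tensors $a\otimes u$ of null pairs, and put $Z_\gamma=(A^\gamma\otimes V^\gamma)/K_\gamma$.
\end{definition}

Padding with zeros gives $A^j\subseteq A^\gamma$ and maps $Z_j\to Z_\gamma$ for $j\le\gamma$. The projection of $A^\gamma$ onto a set of indices $(\delta,\beta)$ is $\Lambda$-linear and preserves null pairs. Hence it induces an $R_\gamma$-endomorphism of $Z_\gamma$.

At each stage $j$ a bookkeeping function supplies $\PP_j$-names for some $a_j\in A^j$ and $v_j\in\prod_qU_q$. We write $x_j$ for the class of $a_j\otimes v_j$ in $Z_\gamma$, for any $\gamma\ge j$. The forcing $Q_j$ will choose an image of $x_j$ in $N$. For this to work, later stages must not create new relations among the $x_j$. We prove this first.

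Let $B$ be a finitely presented right $\Lambda$-module, and take finitely many $b_k\in B$ and $u_k\in V^\gamma$. For $D\in M_\gamma$ we have
\begin{equation}\label{fibre}
1_D\sum_k b_k\otimes u_k=0\text{ in }B\otimes V^\gamma\iff \sum_kb_k\otimes u_k(q)=0\text{ for almost all }q\in D,
\end{equation}
where the sum on the right is taken in $B\otimes U_q$. Indeed, given a presentation of $B$, the left side says that a finite system of $\Lambda$-linear equations is solvable in $V^\gamma$. Such a system is solved one $q$ at a time.

\begin{lemma}\label{witness}
In $M_\gamma$, suppose that $1_D\sum_ic_i\otimes w_i\in K_\gamma$. Then $D$ is almost contained in a finite union of sets of the form
\[ \Bigl\{q:\sum_ib_i\otimes w_i(q)+\sum_kb'_k\otimes u_k(q)=0\text{ in }B\otimes U_q\Bigr\}, \]
where $B$ is finitely presented, and some homomorphism $\varphi:B\to A^\gamma$ sends each $b_i$ to $c_i$ and makes each pair $(\varphi(b'_k),u_k)$ null.
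\end{lemma}

\begin{proof}
Write the given element as an $R_\gamma$-combination of tensors of null pairs. Split $D$ into finitely many sets $E$ on which the coefficients are constant. Absorbing the constants, we get $1_E(\sum c_i\otimes w_i+\sum c'_k\otimes u_k)=0$ with each $(c'_k,u_k)$ null. Now $A^\gamma$ is a direct limit of finitely presented modules, so this equation already holds over one of them. Apply (\ref{fibre}).
\end{proof}

\begin{lemma}\label{descent}
Let $j\le\gamma$ and $w_0,\dots,w_n\in V^j$. Let $c_0,\dots,c_n\in A^\gamma$ vanish at all indices with $\delta>j$. Suppose that in $Z_\gamma$ the element $c_0\otimes w_0$ is an $R_\gamma$-combination of the other $c_i\otimes w_i$. Then in $A^\gamma\otimes V^j$ it is an $R_j$-combination of these elements and of tensors of $\zeta$-null pairs with $\zeta<j$.
\end{lemma}

\begin{proof}
Split $\Pi$ into finitely many sets on which the coefficients are constant, and apply Lemma \ref{witness} on each. Compose $\varphi$ with the projection onto the indices with $\delta\le j$. This fixes the $c_i$ and kills every $b'_k$ that belongs to a $\zeta$-null pair with $\zeta\ge j$. Factor these $b'_k$ out of $B$. The sets in Lemma \ref{witness} can only grow, and they now belong to $M_j$. They cover almost all of $\Pi$. Make them disjoint, apply (\ref{fibre}) in $M_j$, map to $A^\gamma\otimes V^j$ and add the resulting equations.
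\end{proof}

We record witnesses by objects of the ground model.

\begin{definition}
A {\it frame} $\ff\in M$ consists of a finitely presented right $\Lambda$-module $B$ and finitely many {\it terms}. Each term $k$ has a {\it position} $\pi(k)<\kappa$, an element $b_k\in B$, and a $\PP_{\pi(k)}$-name $\tilde u_k$ for an element of $\prod_qU_q$. Each term is labelled {\it variable} or {\it null}. There is at most one variable term at a position $j$, and its name is $\tilde v_j$.
\begin{enumerate}
\item For an integer vector $r=(r_k)$ put
\[ D(\ff,r)=\Bigl\{q:\sum_kr_kb_k\otimes u_k(q)=0\text{ in }B\otimes U_q\Bigr\}. \]
\item A frame with positions at most $\gamma$ is {\it realized} in $M_\gamma$ if $M_\gamma$ contains a homomorphism $\varphi:B\to A^\gamma$ such that $\varphi(b_k)=a_{\pi(k)}$ for variable terms and $(\varphi(b_k),u_k)$ is $\pi(k)$-null for null terms.
\item The frame $\ff_{\le j}$ is obtained by dropping the terms at positions above $j$, and factoring out of $B$ the elements $b_k$ of the dropped {\it null} terms. The frame $\ff_{<j}$ is defined likewise.
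\item The {\it sum} of finitely many frames is obtained from the direct sum of their modules by identifying variable terms that have the same position, together with their elements $b_k$.
\end{enumerate}
\end{definition}

A sum of frames realized in $M_\gamma$ is realized there. If $\ff$ is realized in $M_\gamma$, then (\ref{fibre}) gives
\begin{equation}\label{relation}
1_{D(\ff,r)}\sum_{k\text{ variable}}r_kx_{\pi(k)}=0\quad\text{in }Z_\gamma.
\end{equation}

\begin{lemma}\label{truncate}
Let $j\le\gamma$.
\begin{enumerate}
\item If $\ff$ is realized in $M_\gamma$, then $\ff_{\le j}$ is realized in $M_j$.
\item Suppose that $1_D\sum_{i\le j}r_ix_i=0$ in $Z_\gamma$, where the sum is finite and $r_i\in\Z$. Then $D$ is almost contained in a finite union $D'$ of sets $D(\ff,r')$, where $\ff$ is realized in $M_j$ and $r'$ agrees with $r$ on the variable terms. In particular $D'\in M_j$ and $1_{D'}\sum r_ix_i=0$ in $Z_j$.
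\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose $\varphi$ with the projection onto the indices with $\beta<j$. This fixes $a_i$ for $i\le j$ and kills the null terms at positions above $j$. The resulting map has all the required properties, except that it may not lie in $M_j$.

For each index $(\delta,\beta)$ with $\beta<j$, these properties form a system of $\Q$-linear equations whose unknowns are the values of finitely many functionals on $V^\beta$. The family of these systems belongs to $M_j$. A linear system over a field is solvable if and only if all its finite subsystems are. So the systems have solutions in $M_j$.

(2) Lemma \ref{witness} gives such sets for frames $\ff$ realized in $M_\gamma$ whose variable terms have positions at most $j$. Passing to $\ff_{\le j}$ can only enlarge the sets. Now use (1) and (\ref{relation}).
\end{proof}

We can now define the iteration. Each $Q_i$ adds a sparse function $s_i$. In $M_\gamma$ put $Y_\gamma=\sum_{i<\gamma}R_\gamma x_i\subseteq Z_\gamma$. We maintain that
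\begin{equation}\label{hom}
x_i\mapsto s_i\ \text{ defines an $R_\gamma$-homomorphism } s:Y_\gamma\to N.
\end{equation}

\begin{definition}
In $M_\gamma$ let $J_\gamma=\{D\subseteq\Pi:1_Dx_\gamma\in Y_\gamma\}$. A condition in $Q_\gamma$ is a sparse function $f$ whose domain $D$ lies in $J_\gamma$ and which, extended by zero, represents $s(1_Dx_\gamma)$. Stronger conditions are extensions. The union of the generic filter is $s_\gamma$.
\end{definition}

The ideal $J_\gamma$ contains the thin sets, and the domain of any condition can be enlarged to include a given member of $J_\gamma$. So $s_\gamma$ is total and sparse, and $1_Ds_\gamma=s(1_Dx_\gamma)$ for all $D\in J_\gamma$.

To check (\ref{hom}) at $\gamma$, it is enough to consider a relation $1_D\sum_{i\le j}r_ix_i=0$ with $j<\gamma$, integer coefficients and $r_j\ne0$. Take $D'$ from Lemma \ref{truncate}(2). Then $D'\in J_j$, so (\ref{hom}) at $j$ gives $1_{D'}\sum r_is_i=0$. Hence $1_D\sum r_is_i=0$.

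\section{Why the forcing is c.c.c.}

To amalgamate two conditions we solve a finite linear problem at each $q$ separately.

\begin{definition}
Let $m\ge1$. A finite family of triples $(b_k,u_k,t_k)\in B\times U_q\times F_q$ is {\it $m$-consistent} over $B$ if the following hold.
\begin{enumerate}
\item If $\sum r_kb_k\otimes u_k=0$ with integers $|r_k|\le m$, then $\sum r_kt_k=0$.
\item If $\bar q\le m$, then all $t_k$ are zero.
\end{enumerate}
\end{definition}

Consistency passes to subfamilies and to smaller $m$. Put $g(m)=2m^2$.

\begin{fact}\label{consistent}
\begin{enumerate}
\item Suppose that the image of a family under a homomorphism $B\to B'$ is $m$-consistent. Then so is the family itself, even after adding triples $(b,u,0)$ with $b$ in the kernel.
\item Let a $g(m)$-consistent family and a new pair $(b,u)$ be given. Call the pair {\rm determined} if $\bar q\le m$, or if it has a non-zero coefficient in a relation $r_0b\otimes u+\sum r_kb_k\otimes u_k=0$ with all coefficients bounded by $m$. If the pair is determined, then exactly one $t\in F_q$ makes the family with $(b,u,t)$ added $m$-consistent. Otherwise every $t$ does.
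\end{enumerate}
\end{fact}

\begin{proof}
Part (1) is immediate. In (2), if $\bar q\le m$ take $t=0$. If $\bar q>m$, each such relation $r$ prescribes one value of $t$. Two relations $r,r'$ prescribe the same value, since $r'_0r-r_0r'$ is a relation in the old family with coefficients bounded by $g(m)$.
\end{proof}

For a term $k$ of a frame, put $t_k=s_{\pi(k)}$ if $k$ is variable and $t_k=0$ if $k$ is null. The {\it triple of $k$ at $q$} is $(b_k,u_k(q),t_k(q))$. A frame is $m$-consistent at $q$ if the family of its triples is.

\begin{fact}\label{eventually}
If $\ff_{\le j}$ is realized in $M_j$, then for every $m$ the frame $\ff_{<j}$ is $m$-consistent at all but finitely many $q$.
\end{fact}

\begin{proof}
If $\ff_{<j}$ has any terms, it equals $\ff_{\le i}$ for some $i<j$, so it is realized by Lemma \ref{truncate}. Apply (\ref{relation}) and (\ref{hom}) to the finitely many vectors $r$ bounded by $m$, and use that the $t_k$ are sparse.
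\end{proof}

\begin{definition}
A condition $p$ is {\it prepared} if there are ordinals $j_0>\dots>j_d$ that include its support, frames $\fg_0,\dots,\fg_d$, and positive integers $n_0\le\dots\le n_d$ and $m_0\le\dots\le m_d$, such that the following hold for each $l\le d$. Here $\ff_l=\fg_0+\dots+\fg_l$.
\begin{enumerate}
\item[(P1)] The positions of $\fg_l$ are among $j_l,\dots,j_d$, it has a variable term at $j_l$, and $p\res j_l$ forces that it is realized in $M_{j_l}$.
\item[(P2)] For $q<n_l$, the condition $p\res j_l$ forces $q\in\dom p(j_l)$. It decides $p(j_l)(q)$, and it decides $u_k(q)$ for every term $k$ of $\ff_l$ at position $j_l$.
\item[(P3)] $p\res j_l$ forces the following for each $q\ge n_l$ in $\dom p(j_l)$. If $\bar q\le m_l$, then $p(j_l)(q)=0$. If $\bar q>m_l$, then there is a vector $r$, bounded by $m_l$ and non-zero at the variable term at $j_l$, such that $q\in D(\fg_l,r)$ and $\sum r_kt_k(q)=0$. In this sum $p(j_l)$ stands for $s_{j_l}$.
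\item[(P4)] $p\res j_l$ forces that $(\ff_l)_{<j_l}$ is $2g^{2l+2}(m_l)$-consistent at every $q\ge n_l$, where the exponent denotes iteration.
\end{enumerate}
\end{definition}

\begin{lemma}\label{prepared}
The prepared conditions are dense in $\PP_\gamma$ for $0<\gamma\le\kappa$.
\end{lemma}

\begin{proof}
We strengthen a given $p$ from the top down, starting with the largest element $j_0$ of its support, which we may assume non-empty. At step $l$ put $j=j_l$, take a generic filter containing the current $p$, and let $f=p(j)$.

Since $\dom f\in J_j$, Lemma \ref{truncate}(2) gives finitely many frames realized in $M_j$ whose sum $\fg_l$ has the following property: $\dom f$ is almost contained in a finite union of sets $D(\fg_l,r)$, each $r$ being non-zero at the variable term at $j$. If $\dom f$ is thin, take the frame with module $\Lambda$ and only this term. Choose $m_l$, at least as large as its predecessors, bounding these vectors and the primes in the exceptional thin set.

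By the definition of $Q_j$ and sparseness, the statement in (P3) holds for all large $q$. The frame $\ff_l$ is realized in $M_{j_0}$. So by Lemma \ref{truncate}(1) and Fact \ref{eventually}, the statement in (P4) also holds for all large $q$. Choose $n_l$ accordingly, at least as large as its predecessors, and extend $f$ to all $q<n_l$.

These are statements about $M_j$. Strengthen $p\res j$ to force them and to decide the values in (P2), and replace $p(j)$ by a name for the extended $f$. Let $j_{l+1}$ be the largest ordinal below $j$ that lies in the support of the new condition or is a position of $\ff_l$. Stop if there is none. Later steps only strengthen coordinates below $j$, so they preserve what has been achieved. The process ends because the $j_l$ decrease.
\end{proof}

\begin{theorem}\label{ccc}
Each $\PP_\gamma$ $(\gamma\le\kappa)$ is c.c.c., whatever names $\tilde a_j,\tilde v_j$ are used.
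\end{theorem}

\begin{proof}
Consider uncountably many prepared conditions. Fix presentations for the modules of their frames, and express the $b_k$ in the generators. By the $\Delta$-system lemma and the countability of $\Lambda_0$, we find two of them, $p$ and $p'$, with the following properties. Primes mark the data of $p'$.
\begin{itemize}
\item They have the same $d$, $n_l$ and $m_l$, and $j_l=j'_{l'}$ implies $l=l'$.
\item The terms of $\fg_l$ and $\fg'_l$ are matched bijectively. The matching preserves labels, sends position $j_i$ to $j'_i$, and preserves all values decided in (P2).
\item For $q<n_d$, the presentations of $\fg_l$ and $\fg'_l$ and the expressions for the matched elements $b_k$ have the same $q$-th coordinates.
\end{itemize}
We construct a common extension $p^*$ with support in $C=\{j_l,j'_l:l\le d\}$.

Call the frames $\fg_l$ and $\fg'_l$ {\it pieces}, with {\it tops} $j_l$ and $j'_l$. The positions $j_l$ and $j'_l$ are {\it open at $q$} if $n_l\le q$, and {\it settled at $q$} otherwise. By (P2), the triple at $q$ of a term at a settled position is specified in advance by $p$ or $p'$. For $q\ge n_0$ let $l(q)$ be the largest $l$ with $n_l\le q$.

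For $\beta\in C$ let $\fh^{\beta,q}$ be the sum of the pieces whose tops are at most $\beta$ and open at $q$. For $q\ge n_d$ this frame does not depend on $q$, and we call it $\fh^\beta$. In $M_j$ let $\Phi(\beta,q,j)$ be the family consisting of
\begin{itemize}
\item the specified triples of the terms of $\fh^{\beta,q}$ at settled positions, and
\item the actual triples of its terms at open positions below $j$.
\end{itemize}
It is taken over the module of $\fh^{\beta,q}$ modulo the elements of the null terms at open positions $\ge j$. Put $m(q,j)=g^c(m_{l(q)})$, where $c$ is the number of positions in $C$ that are $\ge j$ and open at $q$. Thus $c\le 2l(q)+2$.

Suppose that $j\in C$ and that $p^*\res j$ extends $p\res j$ and $p'\res j$. By (P1) it forces that $\fh^j$ is realized in $M_j$. So in $M_j$ there is a largest $\beta_j\in C$ such that $(\fh^{\beta_j})_{\le j}$ is realized, and $\beta_j\ge j$. By Lemma \ref{truncate}(1), $\beta_j$ does not increase with $j$. We define $p^*(j)$ by induction on $j\in C$, so that $p^*\res j$ forces
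\begin{equation}\label{invariant}
\Phi(\beta_j,q,j)\text{ is $m(q,j)$-consistent for all }q\ge n_0.
\end{equation}

First let $j=\min C$, and put $l=l(q)$. Then only settled terms occur. Consistency at $q$ depends only on the $q$-th coordinates of the module. If $q\ge n_d$ the family is empty. If $q<n_d$, the matching maps the $q$-th coordinate of the module of $\ff_l+\ff'_l$ to that of $\ff_l$, and sends null terms at open positions to null terms at open positions. A relation bounded by $m$ becomes a relation of $(\ff_l)_{<j_l}$ bounded by $2m$, and the specified values are preserved. So (P4) gives (\ref{invariant}).

Now assume (\ref{invariant}) at $j$ and work in $M_j$. We define a partial function $f$. If $j$ is settled at $q$, let $f(q)$ be the specified value. If $j$ is open at $q$, stop factoring out the null terms at position $j$, and add their triples to the family by Fact \ref{consistent}(1). Then apply Fact \ref{consistent}(2), with $m=m(q,j+1)$, to the variable term at $j$. If its pair is determined, let $f(q)$ be the resulting value. Otherwise leave $f(q)$ undefined.

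We claim that $f\in Q_j$. For $q\ge n_d$ the number $m$ is constant, and the frame in use is $(\fh^{\beta_j})_{\le j}$, which is realized. Up to a thin set, $\dom f$ is therefore a finite union of sets $D((\fh^{\beta_j})_{\le j},r)$ with $r$ non-zero at the variable term at $j$. By (\ref{relation}) each such set $D$ lies in $J_j$, and on it $f$ represents $s(1_Dx_j)$. Moreover, for $q\ge n_d$ the value $f(q)$ can be non-zero only where one of finitely many $s_i$ is. So $f$ is sparse, and the claim holds.

Next, $f$ extends $p(j)$. Let $j=j_l$ and $q\in\dom p(j)$. For $q<n_l$ this is clear. For $q\ge n_l$ the piece $\fg_l$ occurs in $\fh^{\beta_j,q}$. All its terms other than the variable term at $j$ occur in our family with their actual triples, and $m\ge m_l$. By (P3) the pair is determined and $f(q)=p(j)(q)$. In the same way $f$ extends $p'(j)$.

Let $p^*(j)$ be a name for $f$. By Fact \ref{consistent}(2), the enlarged families are $m(q,j+1)$-consistent whatever values $s_j$ takes outside $\dom f$. By Fact \ref{consistent}(1) this remains true if $\beta_j$ is lowered. So (\ref{invariant}) holds at the next element of $C$, and the construction goes through.
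\end{proof}

Each $Q_\gamma$ is essentially a set of reals. The usual counting of names now shows that $M_\gamma$ satisfies GCH for $\gamma<\kappa$, and that $\PP_\kappa$ has a dense subset of size at most $\aleph_2$. Every subset of $\omega_1$ in $M^*$ appears at a stage below $\kappa$. Thus in $M^*$ we have $V=\bigcup_{\gamma<\kappa} V^\gamma$ and $R=\bigcup_{\gamma<\kappa} R_\gamma$. Also $A=\bigcup_{\gamma<\kappa} A^\gamma$ consists of {\it all} families of $\Q$-linear maps $a_{\delta\beta}:V^\beta\to\Q$ $(\delta\le\beta<\kappa)$ that vanish for all large $\beta$. We choose the bookkeeping so that every pair in $A\times V$ occurs as some $(a_j,v_j)$.

\begin{theorem}\label{pairing}
In $M^*$ there is a map $\langle\ ,\ \rangle:A\times V\to N$ with these properties.
\begin{enumerate}
\item It is additive in the first variable and $R$-linear in the second, and $\langle a\tau,v\rangle=\langle a,\tau v\rangle$ for $\tau\in\Lambda$.
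\item It vanishes on null pairs.
\item If $w\in V^\beta$ and $a_{\delta\beta}(w)\ne0$ for some $\delta\le\beta$, then $\langle a,w\rangle\notin S^\beta$.
\end{enumerate}
Moreover $2^{\aleph_0}=\aleph_2$, and $\diamondsuit(E)$ holds for every stationary subset $E$ of every regular $\mu\ge\aleph_2$.
\end{theorem}

\begin{proof}
Put $\langle a,v\rangle=s(a\otimes v)$, computed at a late enough stage. Then (1) and (2) are clear.

For (3), choose $\gamma>\beta$ with $x=a\otimes w\in Y_\gamma$. Suppose first that $x\in\sum_{i<\beta}R_\gamma x_i$. Let $a'$ be the projection of $a$ onto the single index $(\delta,\beta)$. This projection kills those $x_i$, so $a'\otimes w=0$ in $Z_\gamma$. By Lemma \ref{descent}, $a'\otimes w$ is an $R_\beta$-combination of tensors of null pairs in $A^\gamma\otimes V^\beta$. The evaluation $c\otimes v\mapsto c_{\delta\beta}(v)$ kills every such combination. This contradicts $a_{\delta\beta}(w)\neq 0$.

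So the least $j$ with $x\in\sum_{i\le j}R_\gamma x_i$ satisfies $j\ge\beta$, and $x\notin\sum_{i<j}R_\gamma x_i$. The projection onto the indices $(\delta',\beta')$ with $\beta'<j$ fixes the $x_i$ for $i\le j$. Hence $x=a''\otimes w$, where $a''$ is the projection of $a$. By Lemma \ref{descent} we can write $x=\sum_{i\le j}\rho_ix_i$ with all $\rho_i\in R_j$. The support $D$ of $\rho_j$ is not in $J_j$, by the choice of $j$.

Therefore $D\setminus\dom f$ is not thin for any $f\in Q_j$, and $f$ can be extended by an arbitrary value in $F_q$ at any point $q$ of this set. By density $1_Ds_j\notin S^j$. As $\sum_{i<j}\rho_is_i\in S^j$, we get $s(x)\notin S^j$. This proves (3).

By (3), no stage below $\kappa$ contains all the reals, so $2^{\aleph_0}=\aleph_2$. Finally $M^*$ has the form $L[X]$ with $X\subseteq\omega_2$. Jensen's condensation proof of $\diamondsuit(E)$ applies in such a model at every regular $\mu\ge\omega_2$.
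\end{proof}

\section{Why every $B_1$-group is $B_2$}

\begin{mtheorem}\label{main}
In $M^*$ we have $2^{\aleph_0}=\aleph_2$, and every torsion-free group $G$ with $\Bext^1(G,T_0)=0$ has an $\aleph_0$-prebalanced chain. In particular, every $B_1$-group in $M^*$ is a $B_2$-group.
\end{mtheorem}

By Theorem \ref{fuchs} and Lemma \ref{translate}, it suffices to prove the following.

\begin{theorem}\label{modules}
In $M^*$, let $H$ be an $R$-submodule of some $V_\lambda$. If every $R$-homomorphism $H\to N$ is the restriction of an internal map, then $H$ is filtered.
\end{theorem}

Fix an infinite $\lambda$ and a submodule $H\subseteq V_\lambda$. We first cover $V_\lambda$ by copies of parts of $V$ whose transition maps lie in $\Lambda$.

Since $M$ satisfies $V=L$, it contains a {\it cofinal Kurepa family} $\cK$ on $\lambda$ (see \cite[Section 7.6]{T} and \cite{N}). This is a family of countable subsets of $\lambda$ such that every countable $X\subseteq\lambda$ is contained in a member of $\cK$ and has only countably many traces $X\cap Y$ $(Y\in\cK)$. We may close $\cK$ under finite unions. By the c.c.c.\ it remains cofinal in $M^*$. The next lemma is in the spirit of Koszmider's coherent families \cite{Ko}.

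\begin{lemma}\label{atlas}
In $M$ there are injections $i_{X,q}:X\to\omega$ $(X\in\cK,\ q\in\Pi)$ such that, for all $X,Y\in\cK$ and all but finitely many $q$,
\begin{enumerate}
\item the set $i_{X,q}(X\cap Y)$ is recursive, and
\item $i_{Y,q}\circ i_{X,q}^{-1}$ is a recursive function on this set.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order $\cK$ and suppose that the sets before $Y$ have been treated. So (1) holds whenever the first set is earlier than $Y$, and (2) holds whenever both sets are. Choose a countable $\mathcal Z\subseteq\cK$ that realizes all traces on $Y$, and in which the traces of earlier sets are realized by earlier sets. Write $\mathcal Z$ as the union of finite sets $\mathcal Z_q$ that increase with $q$ so slowly that all instances of the hypothesis for members of $\mathcal Z_q\cup\{Y\}$ hold at $q$.

The members of $\mathcal Z_q$ cut $Y$ into finitely many atoms. If an atom lies in an earlier $X\in\mathcal Z_q$, map it into $\omega$ by $i_{X,q}$. Its image is recursive, and two choices of $X$ differ by a recursive map. Map each other atom bijectively onto an initial segment of $\omega$. Define $i_{Y,q}$ by moving these images into distinct residue classes.

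Now (1) holds at $q$ for $Y$ and each member of $\mathcal Z_q$, and (2) holds in both directions for the earlier members. Any earlier $X$ has the same trace on $Y$ as an earlier $X'\in\mathcal Z$. Composing with the transition maps between $X$ and $X'$ finishes the step.
\end{proof}

From now on we work in $M^*$. The injections induce $R$-linear maps $\iota_X:V_X\to V$ with left inverses $\sigma_X:V\to V_X$, where $\sigma_X$ kills the coordinates outside the ranges of the $i_{X,q}$. Both maps preserve membership in each $M_\beta$. For $X\subseteq Y$ in $\cK$, the map $\iota_Y\sigma_X$ acts on $V$ as an element of $\Lambda$.

For $\cS\subseteq\cK$ put $W(\cS)=\sum_{X\in\cS}V_X$ and $H(\cS)=H\cap W(\cS)$. For $\delta\le\beta<\kappa$ put
\[ H_{\delta\beta}(\cS)=\sum_{\zeta<\delta}R_\beta\,\bigl(H(\cS)\cap V_\lambda^\zeta\bigr). \]
Let $P_X$ be the projection of $V_\lambda$ onto $V_X$.

\begin{definition}
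A {\it system on $\cS$} is a family $\theta=(\theta_{\delta\beta})_{\delta\le\beta<\kappa}$ of $\Q$-linear maps $\theta_{\delta\beta}:W(\cS)\cap V_\lambda^\beta\to\Q$ such that
\begin{enumerate}
\item[(S1)] $\theta_{\delta\beta}$ vanishes on $H_{\delta\beta}(\cS)$;
\item[(S2)] for each $X\in\cS$ and each $\delta$, the map $\theta_{\delta\beta}$ vanishes on $V_X^\beta$ for all large $\beta$.
\end{enumerate}
\end{definition}

Let $\theta$ be a system on $\cS$ and $y\in H(\cS)$. Choose a finite union $X$ of members of $\cS$ and an ordinal $\zeta<\kappa$ with $y\in V_X^\zeta$. Let $a(X,\zeta)$ have the components $\theta_{\delta\beta}\circ\sigma_X$ for $\delta\le\zeta$, and zero components for $\delta>\zeta$. By (S2) it belongs to $A$. Define
\[ e_\theta(y)=\langle a(X,\zeta),\iota_Xy\rangle. \]

\begin{fact}
The map $e_\theta:H(\cS)\to N$ is a well-defined $R$-homomorphism. It is additive in $\theta$ and compatible with restriction to subfamilies of $\cS$.
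\end{fact}

\begin{proof}
If $\zeta<\zeta'$, then the pair $(a(X,\zeta')-a(X,\zeta),\iota_Xy)$ is $\zeta$-null by (S1). If $X\subseteq Y$ and $\tau=\iota_Y\sigma_X$, then $a(Y,\zeta)\tau=a(X,\zeta)$ and $\tau\iota_Xy=\iota_Yy$. So by Theorem \ref{pairing} the value depends neither on $\zeta$ nor on $X$. The other claims follow by using a common $X$ and $\zeta$.
\end{proof}

The next lemma takes the place of the vanishing of $\Bext^2$.

\begin{lemma}\label{extend}
If $\cS\subseteq\cT\subseteq\cK$, then every system on $\cS$ extends to a system on $\cT$.
\end{lemma}

\begin{proof}
The union of a chain of systems is a system, so we may assume $\cT=\cS\cup\{X\}$. We first show that
\[ H_{\delta\beta}(\cT)\cap W(\cS)=H_{\delta\beta}(\cS). \]
An element on the left lies in $V_Y$ for a finite union $Y$ of members of $\cS$. It is a sum of elements $1_Ey$ with disjoint sets $E\in M_\beta$, where $y\in H(\cT)\cap V_\lambda^\zeta$ and $\zeta<\delta$. Each $E$ is almost contained in the set $E'\in M_\zeta$ of those $q$ for which $y(q)$ is supported in $Y$. So $1_Ey=1_E(1_{E'}y)\in H_{\delta\beta}(\cS)$, as required. By linear algebra, each $\theta_{\delta\beta}$ therefore has an extension satisfying (S1).

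It remains to arrange (S2) for $X$. Fix $\delta$ and put $H'=H(\cT)\cap\bigcup_{\zeta<\delta}V_\lambda^\zeta$. Since $|V_X^\delta|\le\aleph_1$, we can choose at most $\aleph_1$ elements $y_i\in H'$ that realize all values of $P_X$ on $H'$. Note that $1-P_X$ maps $W(\cT)$ into $W(\cS)$.

By (S2) for $\cS$, for all large $\beta$ the map $\theta_{\delta\beta}$ vanishes on every $R_\beta(1-P_X)y_i$. As $X$ has countably many traces, for all large $\beta$ it also vanishes on $W(\cS)\cap V_X^\beta$. For such $\beta$ we use $\theta_{\delta\beta}\circ(1-P_X)$. This map extends $\theta_{\delta\beta}$, and it kills $V_X^\beta$ and each $R_\beta y_i$. It satisfies (S1), because every element of $H'$ differs from some $y_i$ by an element of $H'\cap W(\cS)$.
\end{proof}

\begin{definition}
Let $\cS\subseteq\cT\subseteq\cK$. The pair $(\cS,\cT)$ is {\it rigid} if, for every system $\theta$ on $\cT$ that is zero on $\cS$, the map $e_\theta$ is the restriction of an internal map $h$ with $h(\alpha)=0$ for all $\alpha\in\bigcup\cS$.
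\end{definition}

By Lemma \ref{extend}, if $(\cS,\cT)$ is rigid and $\cS\subseteq\cT'\subseteq\cT$, then $(\cS,\cT')$ is rigid. The hypothesis of Theorem \ref{modules} makes $(\emptyset,\cK)$ rigid, and $H(\cK)=H$. So the next lemma completes the proof of Theorem \ref{modules} and of the Main Theorem.

\begin{lemma}
If $(\cS,\cT)$ is rigid, then $C=H(\cT)/H(\cS)$ is filtered.
\end{lemma}

\begin{proof}
We use induction on $\mu=|\cT\setminus\cS|$.

\smallskip
{\it Case 1: $\mu\le\aleph_1$.} The module $V_\lambda/W(\cS)$ is tame. Indeed, let $y\in V_X$ with $X\in\cK$. Then $1_Dy\in W(\cS)$ if and only if there is a finite union $Y$ of members of $\cS$ such that $y(q)$ is supported in $X\cap Y$ for almost all $q\in D$. There are only countably many sets $X\cap Y$. Hence the submodule $C$ is tame, and by Fact \ref{tame} it is enough to show that $C$ has at most $\aleph_1$ generators.

Suppose not. For each $\delta<\kappa$, the image of $H(\cT)\cap V_\lambda^\delta$ in $C$ has size at most $\aleph_1$. This is because each of its elements is determined by a member of $V_X^\delta$, for a finite union $X$ of members of $\cT\setminus\cS$. So we can choose
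\[ y_\delta\in H(\cT)\quad\text{outside}\quad W(\cS)+R\,(H(\cT)\cap V_\lambda^\delta). \]
Take $\beta_\delta\ge\delta$ with $y_\delta\in V_\lambda^{\beta_\delta}$. Let $\theta_{\delta\beta_\delta}$ be the restriction of a $\Q$-linear functional that vanishes on the displayed sum and takes the value $1$ at $y_\delta$. Let all other components of $\theta$ be zero. Then $\theta$ is a system on $\cT$ that is zero on $\cS$. Take $h$ as in the definition of rigidity.

Since $\mu\le\aleph_1$, there is $\delta<\kappa$ with $h\res X\in M_\delta$ for all $X\in\cT\setminus\cS$. For some finite union $X$ of such sets we have $y_\delta-P_Xy_\delta\in W(\cS)$. Hence
\[ e_\theta(y_\delta)=h(P_Xy_\delta)\in S^{\beta_\delta}. \]
But if we compute $e_\theta(y_\delta)$ with $\zeta=\beta_\delta$, then Theorem \ref{pairing}(3) gives $e_\theta(y_\delta)\notin S^{\beta_\delta}$. This is a contradiction.

\smallskip
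{\it Case 2: $\mu\ge\aleph_2$ is regular.} Write $\cT\setminus\cS=\{X_\xi:\xi<\mu\}$ and $\cS_\alpha=\cS\cup\{X_\xi:\xi<\alpha\}$. Let $E$ be the set of $\alpha<\mu$ such that $(\cS_\alpha,\cS_{\alpha'})$ fails to be rigid for some $\alpha'$ with $\alpha<\alpha'<\mu$. Note that $0\notin E$. The modules $H(\cS_\alpha)$ form a continuous chain. So if $E$ is not stationary, we apply the induction hypothesis along a club that contains $0$ and misses $E$, and we are done.

Suppose that $E$ is stationary. Take a club $\Gamma\ni0$ such that $(\cS_\alpha,\cS_{\alpha'})$ is not rigid whenever $\alpha\in E\cap\Gamma$ and $\alpha'$ is the next element of $\Gamma$. There are at most $\aleph_2\le\mu$ possibilities for each $h\res X_\xi$. So $\diamondsuit(E\cap\Gamma)$ provides guesses for the sequences $\langle h\res X_\xi:\xi<\alpha\rangle$. Say that $h$ {\it fits at $\alpha$} if it vanishes on $\bigcup\cS$ and agrees with the guess at $\alpha$.

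We build an increasing continuous chain of systems $\theta^\alpha$ on $\cS_\alpha$ $(\alpha\in\Gamma)$, with $\theta^0=0$. Given $\theta^\alpha$, extend it by Lemma \ref{extend} to a system $\theta'$ on $\cS_{\alpha'}$. If $\alpha\notin E$, put $\theta^{\alpha'}=\theta'$. If $\alpha\in E$, let $\eta$ witness that $(\cS_\alpha,\cS_{\alpha'})$ is not rigid. Both $\theta'$ and $\theta'+\eta$ extend $\theta^\alpha$. The maps $e_{\theta'}$ and $e_{\theta'+\eta}$ cannot both be restrictions of internal maps that fit at $\alpha$. Otherwise the difference of these internal maps would restrict to $e_\eta$ and vanish on $\bigcup\cS_\alpha$. Let $\theta^{\alpha'}$ be one of the two systems for which there is no fitting map.

Let $\theta$ be the union of the chain, and take $h$ from the rigidity of $(\cS,\cT)$. Then $h$ fits at some $\alpha\in E\cap\Gamma$. This contradicts the choice of $\theta^{\alpha'}$.

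\smallskip
{\it Case 3: $\mu$ is singular.} For $\mathcal X\subseteq\cT\setminus\cS$ put $C(\mathcal X)=H(\cS\cup\mathcal X)/H(\cS)$. This module has size at most $|\mathcal X|+\aleph_2$. If $|\mathcal X|<\mu$, it is filtered by the induction hypothesis. For each $y\in C$ choose a finite $\mathcal X_y$ with $y\in C(\mathcal X_y)$, taking $\mathcal X_0=\emptyset$. If $|C|<\mu$, then $C=C(\bigcup_y\mathcal X_y)$ is filtered.

Otherwise $C$ needs exactly $\mu$ generators. For regular $\chi$ with $\aleph_2<\chi<\mu$, consider the submodules $C'$ of size less than $\chi$ with $C'=C(\bigcup_{y\in C'}\mathcal X_y)$. They are filtered and include $0$. They are closed under unions of chains of length less than $\chi$. Closing off in $\omega$ steps puts any subset of size less than $\chi$ into one of them. So $C$ is filtered by Theorem \ref{hill}(2).
\end{proof}

\section{When $B_1$-groups fail to be $B_2$}

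In this section we work in ZFC. Recall that $\fp$ is the least size of a family of subsets of $\omega$ whose finite intersections are infinite, but such that no infinite set is contained, modulo a finite set, in each member.

\begin{theorem}\label{zfc}
If $2^{\fp}<2^{\fc}$, then there is a $B_1$-group of cardinality $\fc$ that is not a $B_2$-group.
\end{theorem}

Let $J$ be a maximal ideal on the set of primes that contains the finite sets. In the rational vector space with basis $x_p$ ($p$ prime) and $y_D$ $(D\in J)$, put
\[ G_J=\bigl\langle\, x_p,\ y_D,\ p^{-1}(y_D-x_p)\text{ for }p\in D\,\bigr\rangle. \]
This group has cardinality $\fc$. A family of functions $f_D$ $(D\in J)$, with $\dom f_D=D$ and arbitrary values, is {\it coherent} if any two of them differ at only finitely many common points. It is {\it trivial} if a single function agrees with each $f_D$ at all but finitely many points of $D$.

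\begin{lemma}\label{isB1}
If all coherent families on $J$ are trivial, then $G_J$ is a $B_1$-group.
\end{lemma}

\begin{proof}
Let $0\to T\to X\to G_J\to0$ be balanced with $T$ torsion, and choose preimages $\hat x_p,\hat y_D\in X$. For $p\in D$, the class $f_D(p)$ of $\hat y_D-\hat x_p$ lies in the subgroup $T/pT$ of $X/pX$. The sequence splits over $\langle y_D-y_E\rangle_*$. So for some $t\in T$ the element $\hat y_D-\hat y_E+t$ is divisible by all $p\in D\cap E$. As $t\in pT$ for all but finitely many $p$, the family $(f_D)$ is coherent, hence trivial.

After changing the $\hat x_p$ by elements of $T$, each $f_D$ has finite support. Since $T\to\bigoplus_pT/pT$ is onto, we can then change the $\hat y_D$ so that all $f_D$ vanish. Choose $\hat z_{D,p}$ with $p\hat z_{D,p}=\hat y_D-\hat x_p$. These equations are defining relations for $G_J$, so we obtain a splitting.
\end{proof}

\begin{lemma}\label{notB2}
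$G_J$ is not a $B_2$-group.
\end{lemma}

\begin{proof}
A $B_2$-group has a closed unbounded family of countable pure subgroups $G'$ such that each $\langle G',g\rangle_*$ is contained in $G'+C$ for some subgroup $C$ of finite rank. This is part of the Axiom 3 description of $B_2$-groups (\cite{AH}, \cite{FM}). If $G_J$ were $B_2$, some such $G'$ would be the pure subgroup generated by all $x_p$ and the $y_E$ with $E\in J_0$, for a countable $J_0\subseteq J$.

Let $D\in J\setminus J_0$ and take $C$ for $g=y_D$. Only finitely many basis elements occur in $C$. Let $p\in D$ be such that $x_p$ does not occur, and write $p^{-1}(y_D-x_p)=g'+c$ with $g'\in G'$ and $c\in C$. The coefficient of $y_D$ in $c$ is $1/p$. The coefficients of any element of $G_J$ add up to an integer, so another coefficient of $c$ has denominator divisible by $p$. It must belong to some $y_E$ with $E\in J_0$ and $p\in E$.

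Hence $D$ is covered by a finite set and finitely many members of $J_0$. So $J$ is countably generated, which is impossible for a maximal ideal containing the finite sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
By the two lemmas it is enough to find a $J$ on which all coherent families are trivial.

Choose sets $C_i\subseteq\omega$ $(i<\fp)$ such that no finite union of them is cofinite, and every infinite set meets one of them in an infinite set. Identify the set of primes with the set of pairs $(n,s)$, where $n<\omega$ and $s\subseteq{}^n2$. Put $D_i=\{(n,s):n\in C_i\}$. Every infinite set of pairs meets some $D_i$ in an infinite set.

For $\eta\in{}^\omega2$ put $E_\eta=\{(n,s):\eta\res n\in s\}$. An intersection of finitely many of these sets or their complements, for distinct $\eta$, contains a pair $(n,s)$ for every large $n$. Hence there are $2^{\fc}$ maximal ideals $J$ that contain the finite sets and all $D_i$.

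Suppose that such a $J$ carries a non-trivial coherent family $(f_D)$. We claim that $J$ consists exactly of the sets $E$ for which some function $f$ on $E$ differs from each $f_{D_i}$ at only finitely many common points. Members of $J$ have this property. Suppose that $E\notin J$ has it. The complement $E'$ of $E$ lies in $J$, and $f\cup f_{E'}$ is a total function. For $D\in J$, the set where this function differs from $f_D$ meets each $D_i$ in a finite set, so it is finite. Then the family is trivial, a contradiction.

So $J$ can be recovered from $(f_{D_i})_{i<\fp}$, even after an injective renaming of the values. Up to such a renaming there are at most $2^{\fp}$ sequences of this kind. As $2^{\fp}<2^{\fc}$, some $J$ carries no non-trivial coherent family.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The statement that every $B_1$-group is a $B_2$-group is independent of ZFC${}+2^{\aleph_0}=\aleph_2$.
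\item Assume $2^{\aleph_0}<2^{\aleph_1}<2^{\aleph_2}$. Then CH holds if and only if every $B_1$-group of cardinality at most $\fc$ is a $B_2$-group.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The statement holds in $M^*$ by the Main Theorem. After adding $\aleph_2$ Cohen reals to a model of GCH we have $\fp=\aleph_1$ and $2^{\aleph_1}=\fc=\aleph_2$. There it fails by Theorem \ref{zfc}.

(2) Under CH apply \cite{DHR}. Suppose that CH fails. From $2^{\aleph_0}<2^{\aleph_1}$ we get $\fp=\aleph_1$ (see \cite{Bl}). So $2^{\fp}<2^{\aleph_2}\le2^{\fc}$, and Theorem \ref{zfc} applies.
\end{proof}

\end{document}
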